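# A short proof that carets estimate word length in Thompson's group $T$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burillo, Cleary, Stein and Taback proved that word length in Thompson's group $T$ is comparable to the number of carets in the reduced tree pair diagram, and hence that $F$ is undistorted in $T$. We give a short direct proof in which the generators act as moves on triples of trees. It uses no relations, no normal form theorem and no prior metric estimate for $F$. It also shows that the inclusion $F\subset T$ is 4-bi-Lipschitz for the standard generators.

## 1. Introduction

Let $|g|_T$ be word length in $T$ with respect to the standard generators $x_0$, $x_1$, $c=c_1$. Let $|g|_F$ be word length in $F$ with respect to $x_0,x_1$. Let $N(g)$ be the number of carets in either tree of the reduced diagram of $g$.

The main result of Burillo, Cleary, Stein and Taback [4, Theorem 5.1 and Corollary 5.2] has three parts:

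- $|g|_T$ is within a constant factor of $N(g)$;
- $|g|_T$ is within a constant factor of a related quantity $D(g)$, recalled in Section 4;
- $F$ is quasi-isometrically embedded in $T$.

### Previous results and proofs

The corresponding estimates for $F$ are due to Burillo [2] and to Burillo, Cleary and Stein [3]. Cleary and Taback [8] deduced $N(g)-2\le |g|_F\le 4N(g)-4$ from Fordham's length formula [10]. Together with the bound $N(g)\le 3|g|_T$ of [4], this gives $|g|_F\le 12|g|_T$.

The proof for $T$ in [4] writes $g$ in a normal form $p\,c_i^j\,q$ over an infinite generating set. It compares the indices and exponents of this word with $N(g)$ by a formula from [3], and then rewrites the word in the finite generating set. Undistortion is deduced using the estimate for $F$.

The rewriting step needs cancellation, since substituting letter by letter gives only a quadratic bound. Sheng [13] carries it out in detail for the groups $T_n$. She telescopes $p$ and $q$, and treats $c_i^j$ by iterating the two identities of the "pumping lemma". For $T$, with the half-turn $c_0$ as generator in place of $c_1$, she obtains $N(g)/3\le |g|\le 15N(g)+6$. This normal form argument is the simplest earlier proof that we know of.

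### What is new

We prove the following explicit version directly from the definitions.

**Theorem.**

1. For all $g\in T$, $\quad N(g)-2\le |g|_T\le 8N(g)+1$.
2. For all $g\in F$, $\quad |g|_T\le |g|_F\le 4|g|_T$.
3. For all $g\in T$, $\quad N(g)-1\le D(g)\le 5N(g)$.

This contains the full result of [4]. Part 2 is the quasi-isometric embedding. All the quantities vanish at the identity, and the only other element with $N(g)\le1$ is the half-turn $c_0$. So parts 1 and 3 give

$$
\tfrac13N(g)\le |g|_T\le 9N(g)\quad(g\in T),\qquad\quad
\tfrac1{15}D(g)\le |g|_T\le 17D(g)\quad(g\ne c_0).
$$

The element $c_0$ must also be excluded from the upper bound by $D$ in [4], because $D(c_0)=0$.

The main contribution is the proof, which rests on two observations. First, on trees of the form $A(BC)$, each generator costs at most one new leaf. Second, any cyclic shift of the leaves can be made by a single use of $c^{\pm1}$ after rebracketing, without adding any leaves. The infinite generating set, the pumping lemma, the telescoping and the results of [3] then all become unnecessary. To our knowledge, the constants in parts 1 and 2 are also new.

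### Ideas taken from elsewhere

Viewing these groups as acting on bracketed words goes back to Thompson; see Dehornoy [9].

Lemma 2 is a bound on Cleary's restricted rotation distance [6]. The bound is due to Cleary and Taback [7], and Lucas [11] gave a direct algorithm for this problem. We include a short proof, whose sweep resembles the motion of the pointer in the forest diagrams of Belk and Brown [1].

The decomposition $T=F\cup FcF$ expresses the familiar double transitivity of $T$ on dyadic points. Migliorini [12] also studies $T$ through $F$ and one torsion generator.

## 2. Diagrams and moves

We recall the standard description of $T$ (see [5]), giving names to the leaves.

A *tree* is a fully bracketed word in distinct letters. Thus it is either a letter or a product $AB$ of two trees. The letters are its leaves and the products are its carets, so a tree with $n$ letters has $n-1$ carets. A tree *spells* the word obtained by erasing its brackets. It also subdivides $[0,1]$: the whole tree is assigned $[0,1]$, and the two factors of a product are assigned the left and right halves of its interval.

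A *diagram* $S\to S'$ is a pair of trees that spell words $uv$ and $vu$ respectively. It represents the homeomorphism of $\mathbb R/\mathbb Z$ that maps the interval of each letter in $S$ affinely, preserving orientation, onto the interval of that letter in $S'$. These homeomorphisms form the group $T$. A diagram represents an element of $F$, the stabilizer of $0$, exactly when its two trees spell the same word.

Two facts are immediate from the definition.

- **Composition.** If $S\to S'$ represents $g$ and $S'\to S''$ represents $h$, then $S\to S''$ represents $hg$.
- **Splitting.** Replacing a letter by a product of two new letters, in both trees, does not change the element represented.

The *reduced* diagram of $g$ is the one that is not obtained from another by splitting. It is the diagram of $g$ with fewest carets.

A *triple* is a tree of the form $[A,B,C]:=A(BC)$. Its three entries lie over $[0,\frac12]$, $[\frac12,\frac34]$ and $[\frac34,1]$. The standard generators are

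$$
\begin{aligned}
x_0&:\ [A,B,CE]\to[AB,C,E],\\
x_1&:\ [A,B,CE]\to[A,BC,E],\\
c&:\ [A,B,C]\to[B,C,A].
\end{aligned}
$$

By splitting, the elements represented do not depend on the trees $A,B,C,E$. We call these operations and their inverses *moves*. By composition, a sequence of $\ell$ moves from $S$ to $S'$ expresses the element $S\to S'$ as a word of length $\ell$.

The *size* of a triple is its number of letters minus 3. Let $m(g)$ be the least size of triples $S,S'$ such that $S\to S'$ represents $g$. Then

$$
N(g)-2\le m(g)\le N(g). \tag{$*$}
$$

The first inequality holds because a triple of size $m$ has $m+2$ carets. The second is clear for $g=1$. For $g\neq1$, both trees of the reduced diagram are products, and a product is a triple unless its right factor is a letter. So at most two splittings make both trees triples, and $m(g)+2\le N(g)+2$.

## 3. Proof of parts 1 and 2

**Lemma 1.** *If $g$ is a product of $\ell$ elements of $\{x_0^{\pm1},x_1^{\pm1},c^{\pm1}\}$, then $m(g)\le \ell$.*

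*Proof.* Let $S\to S'$ be a diagram of triples for an element $h$, and let $s$ be a generator or its inverse. The move $s$ requires at most one entry of $S'$ to be a product. So after at most one splitting it can be applied, giving a diagram of triples for $sh$. Hence $m(sh)\le m(h)+1$. Since $m(1)=0$, the lemma follows by induction. ∎

**Lemma 2.** *Two triples of size $m$ that spell the same word are joined by at most $4m$ moves $x_0^{\pm1},x_1^{\pm1}$.*

*Proof.* Let the word be $a_1\cdots a_{m+3}$. It suffices to take each of the two triples to

$$
[\,(\cdots((a_1a_2)a_3)\cdots)a_{m+1},\ a_{m+2},\ a_{m+3}\,]
$$

in at most $2m$ moves. First apply $x_0^{-1}$ until the first entry is the letter $a_1$. Then repeat the following step.

> Apply $x_1^{-1}$ until the middle entry is a letter. If the third entry is a letter, stop. Otherwise apply $x_0$.

Each $x_1^{-1}$ shortens the middle entry and leaves the first entry alone. Each $x_0$ appends the next letter to the first entry. So the process stops at the displayed triple, having used $x_0$ exactly $m$ times.

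To count the other moves, consider the depth of the last letter within the third entry. Each $x_0^{-1}$ or $x_1^{-1}$ changes that entry from $E$ to $CE$, and so raises the depth by 1. Each $x_0$ lowers it by 1. The depth is nonnegative at the start and zero at the end, so there are at most $m$ inverse moves. ∎

For example, with letters $1,\dots,5$ and $m=2$:

$$
[1(23),4,5]\xrightarrow{x_0^{-1}}[1,23,45]\xrightarrow{x_1^{-1}}[1,2,3(45)]\xrightarrow{x_0}[12,3,45]\xrightarrow{x_0}[(12)3,4,5].
$$

*Proof of parts 1 and 2.* Represent $g$ by a diagram $S\to S'$ of triples of size $m=m(g)$.

If $g\in F$, then $S$ and $S'$ spell the same word. Lemmas 2 and 1 give

$$
|g|_T\le |g|_F\le 4m\le 4|g|_T,
$$

which is part 2.

If $g\notin F$, then $S$ spells $uv$ and $S'$ spells $vu$, with $u$ and $v$ nonempty. There are at least three letters, and replacing $g$ by $g^{-1}$ exchanges $u$ and $v$. So we may assume that $v$ has at least two letters. Choose any trees $U,V,W$ such that $U$ spells $u$ and $VW$ spells $v$. By Lemma 2,

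$$
S\ \xrightarrow{\ \le 4m\text{ moves}\ }\ [U,V,W]\ \xrightarrow{\ c\ }\ [V,W,U]\ \xrightarrow{\ \le 4m\text{ moves}\ }\ S'.
$$

In both cases, therefore, $m(g)\le |g|_T\le 8m(g)+1$, where the lower bound is Lemma 1. Part 1 now follows from $(*)$. ∎

The argument did not assume that $x_0,x_1$ generate $F$ or that $x_0,x_1,c$ generate $T$. It proves both.

## 4. The quantity $D$ and proof of part 3

We first recall how $D(g)$ is read from the reduced diagram $S\to S'$ of $g$. Put $N=N(g)$ and number the leaves of each tree $0,\dots,N$ from left to right. The *spine* of a tree consists of the carets on the path from the root to the last leaf. The *leaf exponent* $e_k(S)$ is the number of carets of $S$ off the spine whose leftmost descendant leaf is $k$.

The normal form of $g$ is defined in [4, Sections 3 and 4] to be the word

$$
x_0^{e_0(S')}\cdots x_N^{e_N(S')}\ \ c_{N-1}^{\,j}\ \ x_N^{-e_N(S)}\cdots x_0^{-e_0(S)}.
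$$

Here $j$ records the cyclic shift, and the middle factor is omitted when $g\in F$. The number $D(g)$ is the sum of the lengths of the positive and negative parts, the largest index occurring in each of them, and the index of the middle factor. Absent parts contribute 0. In other words,

$$
D(g)=\delta(S)+\delta(S')+i,\qquad
\delta(S)=\sum_k e_k(S)+\max\{k:e_k(S)>0\},
$$

where $\max\emptyset=0$, and $i=N-1$ for $g\notin F$ while $i=0$ for $g\in F$. We use only this definition.

*Proof of part 3.* Each of the five summands of $D(g)$ is at most $N$, so $D(g)\le 5N$.

The bound $D(g)\ge N-1$ is clear if $g\notin F$ or $g=1$. Otherwise, write each of the two trees in the form

$$
A_1(A_2(\cdots(A_r\,z)\cdots)),
$$

where $z$ is the last letter and $r\ge1$ depends on the tree. The two trees spell the same word. If $A_r$ were a letter in both, they would share the caret $A_rz$, and the diagram would not be reduced.

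So in one of the trees $A_r$ is a product. That tree has $N-r$ carets off the spine. The leftmost leaf of $A_r$ has positive exponent, and its number is at least $r-1$. Hence

$$
D(g)\ge (N-r)+(r-1)=N-1. \qquad ∎
$$
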